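\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\dif}{\mathrm d}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\fC}{\mathfrak C}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\title{Hadamard States as In and Out Vacua\\ of Asymptotically Static Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

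\begin{document}
\maketitle

\begin{abstract}
The in-vacuum of a Klein--Gordon field on an asymptotically static spacetime is known to be a Hadamard state. We prove the converse. Given two pure quasi-free Hadamard states on a time slab with a compact Cauchy surface, we extend the slab to a spacetime, static at $t=\pm\infty$ up to rapidly decaying terms, whose in-vacuum and out-vacuum are exactly these two states. For a massive field only the metric has to be chosen. On an arbitrary globally hyperbolic spacetime, a quasi-free state, pure or mixed, is Hadamard if and only if it is locally the restriction of an in-vacuum. It follows that the Feynman propagators on a slab which come from in-out Feynman propagators are precisely those with Hadamard boundary conditions, and that every spatially compact slab is part of a spacetime without particle creation. The proof controls all modes of the field at once, and exactly, by a weak conformal perturbation of the metric.
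\end{abstract}

\section{Introduction}

A linear quantum field on a curved spacetime has no preferred state. There are two customary responses to this fact. One may admit all states whose two-point function has the same singularity as in Minkowski space. These are the \emph{Hadamard states}. Or one may assume that the spacetime is stationary in the far past and use the state which was then the ground state. This is the \emph{in-vacuum}.

The first notion is a regularity condition, motivated by renormalization. The second describes how a state is prepared. In-vacua are Hadamard. The aim of this paper is to show that, once the past is allowed to vary, the two notions coincide.

\subsection{Two kinds of boundary conditions}

Let $M$ be a smooth connected globally hyperbolic spacetime. By \cite{BS} we may write
\begin{equation}\label{split}
M=\RR\times\Sigma,\qquad g=-\ell^2\dif t^2+h_t,\qquad n:=\dim\Sigma\geq1,
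\end{equation}
where the level sets of $t$ are Cauchy surfaces. We consider the neutral scalar field governed by
\[
K=-\Box_g+Y,
\]
with a smooth real potential $Y$. By a \emph{state} we always mean a centered quasi-free state, and we identify it with its covariance $\mu$, see Subsect.~\ref{ss:states}.

Derezi\'nski and Siemssen \cite{DS} showed that two pure states, described by admissible involutions $S_-,S_+$ on a Krein space of Cauchy data, determine an inverse $G^{\rm F}$ of $K$, the \emph{in-out Feynman propagator}. They distinguish two situations. On a slab $[t_-,t_+]\times\Sigma$ the involutions $S_\pm$ are boundary conditions which have to be chosen. On an asymptotically stationary and stable spacetime they are given by the in-vacuum and the out-vacuum, and $G^{\rm F}$ is canonical.

They suggest \cite[Subsect.~1.13]{DS} that the best reason for imposing the Hadamard condition in the first situation is that it holds automatically in the second. This argument shows that the condition is necessary for a state to come from a vacuum. It leaves open whether it is sufficient, or whether in-vacua obey further constraints which ought to be imposed as well.

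\subsection{Main results}

We use a restrictive notion of asymptotic stationarity, which makes the converse statements stronger.

\begin{definition}\label{def:as}
Let $\Sigma$ be compact. We say that $K$ is \emph{asymptotically static} if there are $m>0$ and a Riemannian metric $h$ on $\Sigma$ such that $Y=m^2$ for large $|t|$, and $g-(-\dif t^2+h)$ is $O(|t|^{-\infty})$ together with all its derivatives.
\end{definition}

\begin{theorem}\label{thm:compact}
Let $\Sigma$ be compact, $t_-<t_+$, and let $\mu_-,\mu_+$ be pure states on $M$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\mu_-$ and $\mu_+$ are Hadamard.
\item[(2)] There is an asymptotically static Klein--Gordon operator on $\RR\times\Sigma$, whose metric and potential agree with $g,Y$ on $[t_-,t_+]\times\Sigma$, and whose in-vacuum and out-vacuum coincide there with $\mu_-$ and $\mu_+$.
\end{enumerate}
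In (2) one can take any $m>0$, and $h=r^2h_0$ with any metric $h_0$ and almost any $r>0$. If $Y\equiv m^2$, the new potential can also be taken identically equal to $m^2$.
\end{theorem}

Locally, neither compactness nor purity is needed.

\begin{theorem}\label{thm:local}
Let $\Sigma$ be arbitrary. A state $\mu$ on $M$ is Hadamard if and only if the following holds for every $t_1\geq0$ and every relatively compact open $\cO\subset\Sigma$ with $\overline\cO\neq\Sigma$. There are a compact connected manifold $\tilde\Sigma$ containing a neighborhood of $\overline\cO$, and an asymptotically static Klein--Gordon operator on $\RR\times\tilde\Sigma$ with the metric $g$ and the potential $Y$ near $[0,t_1]\times\overline\cO$, whose in-vacuum coincides with $\mu$ on the Cauchy data at $t=0$ supported in $\cO$.
\end{theorem}

If $\Sigma$ is non-compact, then after a shift of $t$ any compact subset of $M$ lies in the future domain of dependence of such a set $\cO$. Thus on bounded regions a thermal state or the Hartle--Hawking state is exactly an in-vacuum.

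Both theorems rest on a description of all possible patterns of pair creation. On an asymptotically static spacetime the in-vacuum is a squeezed state with respect to the outgoing particles. It is described by a symmetric operator $c$ on $L^2(\Sigma)$ with $\|c\|<1$, which we call the \emph{pair amplitude}, see Subsect.~\ref{ss:conf}.

\begin{theorem}\label{thm:pairs}
Let $\Sigma$ be compact, $Y\equiv m^2>0$ and $h=r^2h_0$. For almost every $r>0$ the following holds. As $u$ runs over the real Schwartz functions on $\RR\times\Sigma$, the pair amplitudes of the metrics $\e^{2u}(-\dif t^2+h)$ run over exactly the symmetric operators $c$ with a smooth kernel and $\|c\|<1$. Each such $c$ is obtained with $u$ arbitrarily small in any prescribed norm $C^s(\RR\times\Sigma)$.
\end{theorem}

Let us state what is not claimed. The extensions are not required to solve the Einstein equations. They are static only in the limit, and we do not know whether they can be made exactly static for large $|t|$. Proposition~\ref{prop:approx} shows that this is possible up to an arbitrarily small smooth error in the state.

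\subsection{Consequences for propagators}

The two situations considered in \cite{DS} are now related by an equivalence.

\begin{corollary}\label{cor:feyn}
Let $\Sigma$ be compact. The Feynman propagator on a slab defined by anti-real admissible involutions $S_\pm$ is the restriction of the in-out Feynman propagator of an asymptotically static extension if and only if $S_-$ and $S_+$ define Hadamard states.
\end{corollary}

On stationary stable spacetimes the Feynman, anti-Feynman, forward and backward propagators satisfy
\begin{equation}\label{special}
G^{\rm F}+G^{\overline{\rm F}}=G^\vee+G^\wedge .
\end{equation}
Derezi\'nski and Ga\ss{} \cite{DGa} discuss this identity under the name of the specialty condition. It fails generically, and their non-stationary examples come from reflectionless potentials. It turns out to put no restriction on the geometry during a finite time.

\begin{corollary}\label{cor:special}
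Every slab $[t_-,t_+]\times\Sigma$ with compact $\Sigma$ has an asymptotically static extension whose in-vacuum equals its out-vacuum. Its in-out propagators satisfy \eqref{special}.
\end{corollary}

\subsection{Outline of the proof}

After a deformation, we are given a state on a static spacetime and have to steer it to the ground state by a conformal factor $\e^{2u}$. The state is a function $c$ of $2n$ variables, while $u$ depends on $n+1$ variables. The linearized problem is in general not solvable. For instance, on a flat torus all pairs of momenta $(k,-k)$ with the same $|k|$ are created with the same first order amplitude.

We use the constant mode as an intermediary. For almost every $r$, a long monochromatic pulse can create pairs in the modes $(0,k)$, and another can transfer particles from the mode $0$ to the mode $j$. The commutator of these operations creates pairs in the modes $(j,k)$. No information on the multiplicities or the spacing of the eigenvalues of the Laplacian is needed.

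Finitely many pulses bring the state close to the ground state. The rest is removed by a Nash--Moser iteration, in which a control of size $\varepsilon^{2/5}$ reduces an error $\varepsilon$ to $\varepsilon^{6/5}$. The estimates are simple because we measure regularity by commutators with the generator of time translations. On pair amplitudes this generator is elliptic, and on potentials it acts as $\partial_t$.

\subsection{Comparison with literature}

Fulling, Narcowich and Wald \cite{FNW} proved that the in-vacuum of a spacetime which is ultrastatic in the past is Hadamard. G\'erard and Wrochna \cite{GW17} extended this to asymptotically static spacetimes. We use their theorem for the implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:compact}. The description of pure Hadamard states by smoothing Bogoliubov transformations is also known, cf.~\cite{GW14}. A different justification of the Hadamard condition, through the finiteness of fluctuations, is due to Fewster and Verch \cite{FV}; see \cite{Ma} for a recent discussion of why the condition is imposed. We are not aware of an earlier converse to \cite{FNW,GW17}.

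Several of our tools come from control theory. Approximate control of a quantum system by resonant pulses and averaging is developed in \cite{BCCS,Ch}. Exact control of a single wave function was obtained by a Nash--Moser argument in \cite{Be}, and in infinite time in \cite{NN}. The use of second order terms to reach directions missed by the linearization is explained in \cite{Co}. Coupling modes through a common auxiliary mode is familiar from \cite{CZ}, and the use of the mass to avoid resonances from \cite{DeSz}. Our iteration follows the scheme of \cite{Mo}. The new difficulty here is that an infinite-dimensional subspace of solutions has to be steered exactly, on an arbitrary compact manifold, by a rapidly decaying local coefficient.

\section{Preliminaries}

\subsection{States and the Hadamard property}\label{ss:states}

The Cauchy data $w=(\phi,\partial_\perp\phi)\in C_{\rm c}^\infty(\Sigma,\CC^2)$ carry the conserved charge
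\[
Q(w,w')=\im\int_\Sigma\bigl(\bar\phi\,\partial_\perp\phi'-\overline{\partial_\perp\phi}\,\phi'\bigr).
\]
A state is given by its \emph{covariance}: a continuous Hermitian form $\mu$, real on real data, such that $\mu\geq\pm Q$. We write $\mu(w)=\mu(w,w)$. On the completion with respect to $\mu$ we have $Q=\mu(\cdot,b\,\cdot)$ with a self-adjoint contraction $b$. The state is pure if and only if $b^2=1$, see \cite{KW,DGe}. Then $S=b$ is an anti-real admissible involution in the sense of \cite{DS}, and $\mu=Q(\cdot,S\,\cdot)$. Covariances at different times are identified by the evolution $R(t,s)$.

The state is \emph{Hadamard} if the two-point functions determined by $\frac12(\mu\pm Q)$ satisfy the wave front set condition of \cite{Ra}. A form will be called \emph{smooth}, and an operator \emph{smoothing}, if it has a smooth kernel. We need only the following known facts.
\begin{enumerate}
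\item[(H1)] If $\mu$ is Hadamard, then another covariance $\mu'$ is Hadamard if and only if $\mu'-\mu$ is smooth. The Hadamard property passes to causally convex open subsets, and it holds on $M$ if it holds near one Cauchy surface \cite{FSW,KW,Ra}.
\item[(H2)] The ground state for $g=-\dif t^2+h$, $Y=m^2>0$ is Hadamard. Every globally hyperbolic spacetime has pure Hadamard states \cite{FNW}.
\item[(H3)] Let $K$ be asymptotically static and let $S_0$ be the involution of the limiting ground state. Then the limits
\begin{equation}\label{inout}
S_\pm(t)=\lim_{s\to\pm\infty}R(t,s)S_0R(s,t)
\end{equation}
exist and define pure Hadamard states, the \emph{out-vacuum} and the \emph{in-vacuum} \cite{GW17}.
\end{enumerate}

\subsection{The static case}\label{ss:static}

From now until the end of Sect.~\ref{s:exact}, $(\Sigma,h)$ is compact and connected, and $m>0$. Let $A=(-\Delta_h+m^2)^{1/2}$. Choose a real orthonormal basis with
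\[
A\varphi_j=\omega_j\varphi_j,\qquad m=\omega_0<\omega_1\leq\omega_2\leq\dots,
\]
where $\varphi_0$ is a positive constant. By the Weyl law and the Sobolev embedding,
\begin{equation}\label{weyl}
j+1\leq C\omega_j^n,\qquad \|\varphi_j\|_{C^s}\leq C_s\omega_j^{s+n}.
\end{equation}
Matrix elements, transposes and complex conjugates of operators refer to this basis. $P_N$ is the projection onto the modes with $\omega_j\leq N$. Operators of the form ``scalar plus smoothing'' are closed under products, inversion and the holomorphic functional calculus.

We describe the data of a solution $\psi$ by
\[
w_\pm=2^{-1/2}\bigl(A^{1/2}\psi\pm\im A^{-1/2}\partial_t\psi\bigr),\qquad (w_+,w_-)\in\cW:=L^2(\Sigma)\oplus L^2(\Sigma).
\]
The covariance $\mu_0$ of the ground state is the scalar product of $\cW$. We have $Q=\mu_0(\cdot,S_0\,\cdot)$ with $S_0=\diag(1,-1)$, and the evolution is $\e^{-\im tB}$ with $B=\diag(A,-A)$. Complex conjugation of $\psi$ acts as $(w_+,w_-)\mapsto(\bar w_-,\bar w_+)$.

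Let $\cG$ be the group of bounded invertible operators on $\cW$ which preserve $Q$ and commute with this conjugation. Its elements have the form
\[
U=\begin{bmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{bmatrix}.
\]
For $c=c^{\rm T}$ set $\hat c=\left[\begin{smallmatrix}0&c\\ \bar c&0\end{smallmatrix}\right]$. If $\|c\|<1$, we define
\[
W_c=\exp(\operatorname{artanh}\hat c)=(1-\hat c^2)^{-1/2}(1+\hat c)\in\cG.
\]
By \cite[Subsect.~4.4]{DS}, the anti-real admissible involutions on $\cW$ are exactly the operators $S=W_cS_0W_c^{-1}$. The $(-1)$-eigenspace of $S$ is the graph $\{(cv,v)\}$. An operator $U\in\cG$ maps it onto the graph of
\begin{equation}\label{mobius}
U\cdot c=(\alpha c+\beta)(\bar\beta c+\bar\alpha)^{-1}.
\end{equation}
Conservation of $Q$ gives
\begin{equation}\label{denom}
\|(\bar\beta c+\bar\alpha)^{-1}\|\leq(1-\|c\|^2)^{-1/2}.
\end{equation}

Let $\fC$ be the set of symmetric smoothing operators $c$ with $\|c\|<1$.

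\begin{lemma}\label{lem:dict}
Every Hadamard covariance is equivalent to $\mu_0$ as a scalar product. The pure Hadamard states are exactly those given by $c\in\fC$.
\end{lemma}

\begin{proof}
If $\mu$ is Hadamard, then $\mu-\mu_0$ is smooth, so $\mu\leq C\mu_0$. The opposite bound follows from
\[
\mu_0(w)^2=Q(w,S_0w)^2\leq\mu(w)\mu(S_0w)\leq C\mu(w)\mu_0(w).
\]
Hence a pure Hadamard state is given by an admissible involution $S$ on $\cW$. Since $SS_0=(1+\hat c)(1-\hat c)^{-1}$, the operator $S-S_0$ is smoothing if and only if $c$ is.
\end{proof}

\section{Scattering by a conformal factor}

\subsection{Reduction to a potential}\label{ss:conf}

Let $g_0=-\dif t^2+h$, $g=\e^{2u}g_0$ and $p=\frac{n-1}2$. With $\psi=\e^{pu}\phi$, the equation $(-\Box_g+m^2)\phi=0$ is equivalent to $(\partial_t^2+A^2+V[u])\psi=0$, where
\begin{equation}\label{Vu}
V[u]=m^2(\e^{2u}-1)+p\,\Box_{g_0}u+p^2g_0^{\mu\nu}\partial_\mu u\,\partial_\nu u .
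\end{equation}

In the interaction picture, a potential $V$ gives the generator
\[
\cV(t)=\e^{\im tB}\begin{bmatrix}v(t)&v(t)\\-v(t)&-v(t)\end{bmatrix}\e^{-\im tB},\qquad v(t)=\tfrac12A^{-1/2}V(t)A^{-1/2}.
\]
Note that $\|\cV(t)\|\leq m^{-1}\|V(t)\|_\infty$. Set
\[
|V|_s=m^{-1}\int\|\partial_t^sV(t)\|_\infty\dif t .
\]
If $|V|_0<\infty$, the scattering operator is the norm convergent Dyson series
\begin{equation}\label{dyson}
U_V=\sum_{k\geq0}(-\im)^k\int_{t_1>\dots>t_k}\cV(t_1)\cdots\cV(t_k)\,\dif t_1\cdots\dif t_k .
\end{equation}
It belongs to $\cG$ if $V$ is real. Each term of \eqref{dyson} is covariant under time translations, so that
\begin{equation}\label{cov}
\e^{\im\tau B}U_V\e^{-\im\tau B}=U_{V(\cdot-\tau)}.
\end{equation}

We write $U[u]=U_{V[u]}$. If $u'$ is supported at later times than $u$, then $U[u+u']=U[u']U[u]$. The \emph{pair amplitude} of Theorem~\ref{thm:pairs} is $U[u]\cdot0$.

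\begin{lemma}\label{lem:out}
Let $u$ be a real Schwartz function supported in $t>0$. The out-vacuum of $\e^{2u}g_0$ is given at $t=0$ by the unique $c$ with $U[u]\cdot c=0$.
\end{lemma}

\begin{proof}
The data of $\phi$ and $\psi$ agree at $t=0$. At time $t$ they are related by a matrix of multiplication operators which tends to $1$ in $B(\cW)$ as $t\to\infty$. The evolution of $\psi$ is uniformly bounded. Therefore \eqref{inout} may be computed with $\psi$, which gives $S_+(0)=U[u]^{-1}S_0U[u]$.
\end{proof}

\subsection{Regularity with respect to time translations}

We call $X\in B(\cW)$ \emph{regular} if $\tau\mapsto\e^{\im\tau B}X\e^{-\im\tau B}$ is smooth in norm. Let $\D X$ be its derivative at $0$, and
\[
\|X\|_s=\sum_{j=0}^s\|\D^jX\|,\qquad s=0,1,2,\dots
\]
The same norms are used for the four blocks of $X$. An operator $c$ on $L^2(\Sigma)$ describing a state is always regarded as an upper right block. Then
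\[
(\D c)_{ab}=\im(\omega_a+\omega_b)c_{ab},
\]
so that $c$ is regular if and only if it is smoothing. We equip $\fC$ with the topology given by the norms $\|\cdot\|_s$.

\begin{lemma}\label{lem:tame}\mbox{}
\begin{enumerate}
\item[(1)] If $N\geq1$ and $|V|_j\leq C_jN^j$ for all $j$, then $U_V$ is regular and $\|U_V\|_s\leq C_s'N^s$, where $C'_s$ depends only on $C_0,\dots,C_s$.
\item[(2)] If $U\in\cG$ is regular and $c\in\fC$, then $U\cdot c\in\fC$, and $U\cdot c$ depends continuously on $(U,c)$. If $\|U\|\leq\Lambda$ and $\|c\|\leq1-\Lambda^{-1}$, then
\[
\|U\cdot c\|_s\leq C_{s,\Lambda}\bigl(\|U\|_s+\|c\|_s\bigr).
\]
\item[(3)] For $s>n$ we have $\|c-P_NcP_N\|\leq C_sN^{n-s}\|c\|_s$. Consequently, a set of smoothing operators bounded in every $\|\cdot\|_s$ is precompact in every $\|\cdot\|_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Differentiate \eqref{cov} and \eqref{dyson} in $\tau$. By the Leibniz rule, $\|\D^sU_V\|$ is at most the $s$th derivative at $x=0$ of $\exp\bigl(\sum_{j\leq s}|V|_jx^j/j!\bigr)$.

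(2) The Landau--Kolmogorov inequality gives $\|\D^jX\|\leq C_s\|X\|^{1-j/s}\|X\|_s^{j/s}$ for $j\leq s$. Apply the Leibniz rule and $\D(X^{-1})=-X^{-1}(\D X)X^{-1}$ to \eqref{mobius}, and estimate the factors by this inequality and by \eqref{denom}. The same expansion gives the continuity.

(3) We have $|c_{ab}|\leq(\omega_a+\omega_b)^{-s}\|c\|_s$. By \eqref{weyl}, there are $O(R^{2n})$ pairs with $\omega_a+\omega_b\leq R$. This bounds the Hilbert--Schmidt norm of $c-P_NcP_N$. For the last claim apply the bound to $\D^jc$.
\end{proof}

\section{Pulses}

\subsection{Non-resonant radii}

The linear part of \eqref{Vu} is $2m^2+p\,\Box_{g_0}$. It multiplies $\e^{\pm\im\Omega t}\varphi_j$ by
\[
\rho_j(\Omega)=2m^2+p(\Omega^2-\omega_j^2+m^2).
\]

\begin{proposition}\label{prop:nonres}
Fix $h_0$ and $m>0$, and let $h=r^2h_0$. For almost every $r>0$ there is $\gamma>0$ such that
\begin{align}
|\omega_a+\omega_b-(\omega_j+m)|&\geq\gamma(\omega_a+\omega_b+\omega_j)^{-4n},&&a,b\geq1,\ j\geq0,\label{nr1}\\
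|\omega_a+\omega_b-q(\omega_j-m)|&\geq\gamma(\omega_a+\omega_b+\omega_j)^{-4n},&&a,b\geq0,\ j\geq1,\ q=1,2,\label{nr2}\\
|\rho_j(\omega_j\pm m)|&\geq\gamma,&&j\geq0.\label{nr3}
\end{align}
\end{proposition}

\begin{proof}
Let $0=\lambda_0<\lambda_1\leq\dots$ be the eigenvalues of $-\Delta_{h_0}$. Put $x=m^2r^2$ and $y_j=r\omega_j=(x+\lambda_j)^{1/2}$, so that $2y_j'=1/y_j$. Let $x$ vary in a compact subinterval of $]0,\infty[$. There $y_1-y_0$ is bounded away from zero.

For $F=y_a+y_b-q(y_j-y_0)$ with $j\geq1$ we have $2F'\geq1/y_0-1/y_1$.

For $F=y_a+y_b-y_j-y_0$ with $a,b\geq1$ we have
\[
-2F'=\int_0^{y_a-y_0}\!\!\int_0^{y_b-y_0}\frac{2\,\dif\xi\,\dif\eta}{(y_0+\xi+\eta)^3}+\frac{F}{y_j(y_a+y_b-y_0)} .
\]
The integral has a positive lower bound, and the last term is at most $|F|/y_0^2$ in modulus. Hence there is $d>0$, independent of the indices, such that $F'\leq-d$ wherever $|F|\leq d$.

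In both cases, for small $\eta$ the set $\{|F|\leq\eta\}$ is an interval of length $O(\eta)$, uniformly in the indices. Take $\eta=\gamma'(1+a+b+j)^{-4}$ and sum over $a,b,j$. The union of these intervals has measure $O(\gamma')$. Together with \eqref{weyl} this proves \eqref{nr1} and \eqref{nr2} for almost every $r$.

Finally, $\rho_j(\omega_j\pm m)=2m((1+p)m\pm p\omega_j)$. Except for countably many $r$, none of these numbers vanishes. Their modulus is constant if $p=0$, and tends to infinity with $j$ if $p>0$.
\end{proof}

Until the end of Sect.~\ref{s:exact} we assume \eqref{nr1}--\eqref{nr3}.

\subsection{Creation and exchange pulses}

Fix a real $\chi\in C_{\rm c}^\infty(]0,1[)$ with $\int\chi=1$. For $t_0\in\RR$, $T\geq1$ and $\zeta\in\CC$ consider
\begin{equation}\label{pulse}
u(t,x)=2f(t)\Re(\zeta\e^{-\im\nu t})\,\varphi_j(x),\qquad f(t)=\frac1T\chi\Bigl(\frac{t-t_0}T\Bigr).
\end{equation}
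We call $u$ a \emph{creation pulse} with index $j$ if $\nu=\omega_j+m$, $j\geq0$, and an \emph{exchange pulse} if $\nu=\omega_j-m$, $j\geq1$. Its \emph{strength} is
\[
z=-\im\,\frac{\rho_j(\nu)\varphi_0}{2\sqrt{m\omega_j}}\,\zeta .
\]
By \eqref{nr3}, every strength can be realized, with $|\zeta|\leq C\omega_j^{1/2}|z|$.

Let $\alpha^{(k)},\beta^{(k)}$ be the terms of order $k$ in $(\zeta,\bar\zeta)$ of the blocks of $U[u]$. From \eqref{dyson},
\begin{gather}
\alpha^{(1)}_{ab}=F_{ab}(\omega_a-\omega_b),\qquad\beta^{(1)}_{ab}=F_{ab}(\omega_a+\omega_b),\label{first}\\
F_{ab}(\Omega)=\frac{-\im\rho_j(\Omega)}{2\sqrt{\omega_a\omega_b}}\bigl(\zeta\,\theta(\Omega-\nu)+\bar\zeta\,\theta(\Omega+\nu)\bigr)\int_\Sigma\varphi_j\varphi_a\varphi_b .\notag
\end{gather}
Here $\theta(\sigma)=\int\e^{\im\sigma t}f(t)\dif t$. It satisfies $\theta(0)=1$ and $|\theta(\sigma)|\leq C_k(T|\sigma|)^{-k}$ for all $k$. The operator $\alpha^{(1)}$ is anti-Hermitian. The role of the constant mode comes from the selection rule
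\begin{equation}\label{select}
\int_\Sigma\varphi_j\varphi_0\varphi_b=\varphi_0\,\delta_{jb},
\end{equation}
which separates even modes with equal frequencies.

Let $E_{jk}$ be the symmetric matrix with entries $1$ at $(j,k)$ and $(k,j)$, and $0$ elsewhere. For $j,k\geq1$ set
\begin{equation}\label{H}
J_j=|\varphi_j)(\varphi_0|-|\varphi_0)(\varphi_j|,\qquad
H_{jk}=[J_j,E_{0k}]=\begin{cases}E_{jk},&j\neq k,\\2(E_{jj}-E_{00}),&j=k.\end{cases}
\end{equation}
The matrices $E_{0k}$ $(k\geq0)$ and $H_{jk}$ $(1\leq j\leq k)$ with $\omega_k\leq N$ form a basis of the symmetric matrices on the range of $P_N$.

\subsection{Long pulses}

\begin{lemma}\label{lem:long}
Let $u_T$ be the creation pulse of length $T$ with fixed $t_0$, $j$ and $z$. As $T\to\infty$, we have $u_T\to0$ in every $C^s$, and for every $c\in\fC$
\[
U[u_T]\cdot c\to\exp\bigl(\widehat{zE_{0j}}\bigr)\cdot c\qquad\text{in }\fC .
\]
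\end{lemma}

\begin{proof}
The first claim is clear. Let $V_*=2\rho_j(\nu)\Re(\zeta\e^{-\im\nu t})\varphi_j$. Then $|V[u_T]-fV_*|_0=O(1/T)$, and $|V[u_T]|_s$ is bounded in $T$ for each $s$.

Let $\Gamma(t)$ be the operator $-\im\cV(t)$ for the potential $V_*$. It is uniformly bounded, and each of its matrix elements is a sum of two exponentials. By \eqref{nr2}, $\omega_a-\omega_b\neq\pm\nu$ for all $a,b$. By \eqref{nr1} and \eqref{select}, a non-zero element with $\omega_a+\omega_b=\nu$ has $\{a,b\}=\{0,j\}$. So the constant part of $\Gamma(t)$ is $\Gamma_0=\widehat{zE_{0j}}$. Put
\[
\Phi_T(x)=\int_0^x\chi(y)\bigl(\Gamma(t_0+Ty)-\Gamma_0\bigr)\dif y,\qquad0\leq x\leq1 .
\]
By the Riemann--Lebesgue lemma and dominated convergence, $\Phi_T(x)\to0$ on each basis vector, uniformly in $x$. As $\Phi_T$ is bounded, this convergence is uniform on compact subsets of $\cW$.

Let $X_T(x,y)$ be the evolution generated by $\chi(x)\Gamma(t_0+Tx)$, and let $X(x)=\exp(\Gamma_0\int_0^x\chi)$. Then $X_T(1,0)=U_{fV_*}$ and
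\[
X_T(1,0)-X(1)=\int_0^1X_T(1,x)\Phi_T'(x)X(x)\dif x .
\]
Integrate by parts. Since $X_T(1,x)$ and its derivative are bounded uniformly in $T$, the right hand side tends strongly to $0$. Thus $U[u_T]\to\e^{\Gamma_0}$ strongly.

By Lemma~\ref{lem:tame}, the operators $c_T=U[u_T]\cdot c$ form a precompact set. They satisfy $c_T(\bar\beta_Tc+\bar\alpha_T)=\alpha_Tc+\beta_T$. Passing to the strong limit, we see that their only limit point is $\e^{\Gamma_0}\cdot c$.
\end{proof}

\subsection{Weak pulses}

Now $N$ is a large parameter and all pulses have length
\[
T=N^{4n+3}.
\]
We write $x\lesssim y$ if $x\leq N^\kappa y$ for all large $N$, with an exponent $\kappa$ depending only on $n$. The symbol $O(N^{-\infty})$ denotes a quantity bounded by $C_kN^{-k}$ for every $k$. All bounds are uniform in $t_0$, in the strengths, and in the indices of the pulses.

\begin{lemma}\label{lem:weak}
There is $\kappa_0$ such that every pulse with $\omega_j\leq N$ and $|z|\leq N^{-\kappa_0}$ satisfies
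\begin{equation}\label{size}
\|u\|_{C^s}+|V[u]|_s\leq C_sN^{s+\kappa_0}|z|,\qquad\|U[u]-1\|\lesssim|z|.
\end{equation}
For a creation pulse,
\begin{equation}\label{create}
\|\beta-zE_{0j}\|\lesssim|z|^2+O(N^{-\infty}).
\end{equation}
For an exchange pulse of strength $\delta>0$,
\begin{gather}
\|\beta\|\lesssim\delta^3+O(N^{-\infty}),\label{exch1}\\
\|(\alpha-1-\delta J_j)P_N\|+\|P_N(\alpha-1-\delta J_j)\|\lesssim\delta^2+O(N^{-\infty}).\label{exch2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{size} follow from \eqref{weyl}, \eqref{Vu}, \eqref{dyson} and $\nu\leq2N$. For the same reason, the remainder of $U[u]$ after the terms of order $k=1,2$ is $\lesssim|z|^{k+1}$. It remains to study $\alpha^{(1)}$, $\beta^{(1)}$ and $\beta^{(2)}$.

We claim that for large $N$
\begin{equation}\label{detune}
T|\sigma|\geq N(\omega_a+\omega_b)
\end{equation}
for each of the following numbers $\sigma$:
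\begin{enumerate}
\item[(a)] $\omega_a+\omega_b+q\nu$ with $q\geq0$, for both kinds of pulses;
\item[(b)] $\omega_a+\omega_b-\nu$ with $a,b\geq1$, for creation pulses;
\item[(c)] $\omega_a+\omega_b-q\nu$ with $q=1,2$, for exchange pulses;
\item[(d)] $\omega_a-\omega_b\pm\nu$ with $a,b\geq1$ and $\omega_b\leq N$, for exchange pulses.
\end{enumerate}
Case (a) is trivial. If $\omega_a+\omega_b\geq10N$, then $|\sigma|\geq\frac12(\omega_a+\omega_b)$ in all cases. Otherwise $|\sigma|\geq\gamma(11N)^{-4n}$, by \eqref{nr1} in cases (b), (d) and by \eqref{nr2} in case (c). This proves \eqref{detune}.

A matrix whose elements are $O\bigl((N(\omega_a+\omega_b))^{-k}\bigr)$ for all $k$ has Hilbert--Schmidt norm $O(N^{-\infty})$. Hence all terms of \eqref{first} covered by \eqref{detune} can be dropped. For a creation pulse, what is left of $\beta^{(1)}$ is $zE_{0j}$, by \eqref{select}. This gives \eqref{create}.

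For an exchange pulse nothing is left of $\beta^{(1)}$. Of $\alpha^{(1)}P_N$ only the elements $(j,0)$ and $(0,j)$ are left. They equal $\delta$ and $-\delta$, up to terms containing $\theta(\pm2\nu)=O(N^{-\infty})$. Since $\alpha^{(1)}$ and $J_j$ are anti-Hermitian, we obtain \eqref{exch2}.

Finally, consider $\beta^{(2)}$ for an exchange pulse. It is the value at $(u,u)$ of a complex bilinear map $\mathcal B$. This map is made of the second term of \eqref{dyson} for the linear part of $V[u]$, and of the first term for the quadratic part. Write $u=\zeta u_++\bar\zeta u_-$ with $u_\pm=f\e^{\mp\im\nu t}\varphi_j$. By translation covariance, for $\epsilon,\epsilon'=\pm1$ the number
\[
\e^{\im\sigma\tau}\,\mathcal B(u_\epsilon,u_{\epsilon'})_{ab},\qquad\sigma=\omega_a+\omega_b-(\epsilon+\epsilon')\nu,
\]
is obtained from $\mathcal B(u_\epsilon,u_{\epsilon'})_{ab}$ by replacing $f$ with $f(\cdot-\tau)$. Each derivative in $\tau$ thus falls on $f$ and gives a factor $T^{-1}$. Therefore
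\[
|\mathcal B(u_\epsilon,u_{\epsilon'})_{ab}|\leq C_kN^{\kappa}(T|\sigma|)^{-k}
\]
for all $k$, with $\kappa$ independent of $k$. By (a) and (c), $\|\beta^{(2)}\|=O(N^{-\infty})$. This proves \eqref{exch1}.
\end{proof}

\begin{lemma}\label{lem:three}
Let $j,k\geq1$, $\omega_j,\omega_k\leq N$, and let $|z|,\delta\leq N^{-\kappa_0}$. Apply successively a creation pulse with index $k$ and strength $z$, an exchange pulse with index $j$ and strength $\delta>0$, and a creation pulse with index $k$ and strength $-z$. The resulting operator satisfies
\[
\|\beta-z\delta H_{jk}\|\lesssim|z|^2+|z|\delta^2+\delta^3+O(N^{-\infty}).
\]
\end{lemma}

\begin{proof}
Number the pulses $1,2,3$. Their operators are bounded uniformly, by \eqref{size}. We have
\[
\beta=\alpha_3\alpha_2\beta_1+\beta_3\bar\alpha_2\bar\alpha_1+\alpha_3\beta_2\bar\alpha_1+\beta_3\bar\beta_2\beta_1 .
\]
The last two terms are estimated by \eqref{exch1}. By \eqref{size} and \eqref{create}, the first two equal $z(\alpha_2E_{0k}-E_{0k}\bar\alpha_2)$ up to an error $\lesssim|z|^2+O(N^{-\infty})$. Now use \eqref{exch2} and \eqref{H}.
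\end{proof}

\section{Exact control}\label{s:exact}

In this section we prove the following result.

\begin{theorem}\label{thm:control}
Assume \eqref{nr1}--\eqref{nr3}. Let $c\in\fC$, $s_1\in\mathbb N$ and $\eta>0$. There is a real Schwartz function $u$ on $\RR\times\Sigma$, supported in $t>0$, such that $\|u\|_{C^{s_1}}<\eta$ and $U[u]\cdot c=0$.
\end{theorem}

\subsection{Approaching the ground state}

\begin{proposition}\label{prop:approx}
For $c\in\fC$, $s\in\mathbb N$ and $\eta>0$ there is a real $u\in C_{\rm c}^\infty(]0,\infty[\,\times\Sigma)$ with $\|u\|_{C^s}<\eta$ and $\|U[u]\cdot c\|_s<\eta$.
\end{proposition}

\begin{proof}
Call a regular $U\in\cG$ \emph{attainable} if for all $c\in\fC$, $t_0$, $s$ and $\eta>0$ there is a compactly supported $u$, vanishing for $t\leq t_0$, with $\|u\|_{C^s}<\eta$ and $\|U[u]\cdot c-U\cdot c\|_s<\eta$.

If $U_1,U_2$ are attainable, so is $U_2U_1$. Indeed, first reach $c_1$ so close to $U_1\cdot c$ that $U_2\cdot c_1$ is close to $U_2U_1\cdot c$. Then approximate $U_2\cdot c_1$ at later times.

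By Lemma~\ref{lem:long}, the group generated by $\exp(\widehat{zE_{0j}})$, with $z\in\CC$ and $\omega_j\leq N$, consists of attainable operators. It is a connected Lie subgroup of a finite-dimensional matrix group, and its Lie algebra contains all $\widehat{zE_{0j}}$. For $j,k\geq1$,
\[
\bigl[\widehat{E_{0j}},\widehat{E_{00}}\bigr]=\diag(J_j,J_j),\qquad
\bigl[\diag(J_j,J_j),\widehat{zE_{0k}}\bigr]=\widehat{zH_{jk}} .
\]
So the Lie algebra contains $\hat d$ for every symmetric $d=P_NdP_N$. In particular, $W_{-c_N}$ is attainable, where $c_N=P_NcP_N$.

As $N\to\infty$ we have $c_N\to c$ in $\fC$. By the holomorphic functional calculus, $W_{-c_N}\to W_{-c}$ in every $\|\cdot\|_s$. Hence $W_{-c_N}\cdot c\to W_{-c}\cdot c=0$ in $\fC$.
\end{proof}

\subsection{One step of the iteration}

\begin{proposition}\label{prop:step}
There are $\kappa$ and $N_*$ with the following property. Let $N\geq N_*$, $t_0\in\RR$, $c\in\fC$ and $\varepsilon:=\|c\|\leq N^{-\kappa}$. Then there is a real $u\in C_{\rm c}^\infty(]t_0,t_0+N^\kappa[\,\times\Sigma)$ such that, with $c'=U[u]\cdot c$, for all $s>n$
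\begin{align}
\|u\|_{C^s}&\leq C_sN^{s+\kappa}\varepsilon^{2/5},\label{stepa}\\
\|c'\|_s&\leq C_s\bigl(\|c\|_s+N^s\bigr),\label{stepb}\\
\|c'\|&\leq N^\kappa\varepsilon^{6/5}+C_sN^{n-s}\bigl(1+\|c\|_s\bigr).\label{stepc}
\end{align}
The constants $C_s$ do not depend on $N$, $t_0$, $c$.
\end{proposition}

\begin{proof}
We may assume $\varepsilon>0$. Expand $-P_NcP_N$ in the basis described after \eqref{H}. There are $O(N^{2n})$ terms, and all coefficients are $\lesssim\varepsilon$.

To a term $yE_{0k}$ we assign a creation pulse of strength $y$. To a term $yH_{jk}$ we assign the three pulses of Lemma~\ref{lem:three} with
\[
\delta=\varepsilon^{2/5},\qquad z=y/\delta,\qquad\text{so that}\quad|z|\lesssim\varepsilon^{3/5}.
\]
Let $U_i$ be the operator assigned to the $i$th term. By Lemmas~\ref{lem:weak} and~\ref{lem:three}, $\|U_i-1\|\lesssim\varepsilon^{2/5}$, and $\beta_i$ differs from the $i$th term by $\lesssim\varepsilon^{6/5}+O(N^{-\infty})$.

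Let $u$ consist of these groups of pulses, placed one after another. Its total length is $O(N^{2n}T)$. All strengths are $\lesssim\varepsilon^{2/5}$. Hence, if $\kappa$ is large enough, the lemmas do apply, and \eqref{size} gives \eqref{stepa} together with
\[
|V[u]|_s\leq C_sN^s,\qquad\sum_i\|U_i-1\|\leq\tfrac1{10}.
\]
Now \eqref{stepb} follows from Lemma~\ref{lem:tame}.

Expand $U=U[u]=\prod_i(1+(U_i-1))$. Every contribution to its block $\beta$ contains at least one off-diagonal factor. Therefore
\[
\Bigl\|\beta-\sum_i\beta_i\Bigr\|\leq C\sum_i\|U_i-1\|\sum_i\|\beta_i\|\lesssim\varepsilon^{7/5}+O(N^{-\infty}),
\]
and so $\|\beta+P_NcP_N\|\lesssim\varepsilon^{6/5}+O(N^{-\infty})$. By \eqref{mobius},
\[
\|c'-c-\beta\|\leq C\|U-1\|\bigl(\|c\|+\|\beta\|\bigr)\lesssim\varepsilon^{7/5}+O(N^{-\infty}).
\]
Thus $c'$ differs from $c-P_NcP_N$ by $\lesssim\varepsilon^{6/5}+O(N^{-\infty})$. Lemma~\ref{lem:tame}\,(3) gives \eqref{stepc}.
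\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
We may assume $s_1>n$. Let $N_{i+1}=N_i^{11/10}$, with $N_0$ to be chosen, and let $e(s)=\frac{10}{11}(s+1)$. Note that $N_{i+1}^{e(s)}=N_i^{s+1}$, and that $e(s)\leq s$ for $s\geq10$. Fix $L$, and then $s_0\geq\max(10,s_1)$, such that
\[
L\geq10(\kappa+1),\qquad\tfrac25L\geq s_1+\kappa+1,\qquad n-s_0+e(s_0)\leq-\tfrac{11}{10}L-1 .
\]

\emph{Construction.} Let $N_0$ be large. By Proposition~\ref{prop:approx}, a control of $C^{s_1}$ norm less than $\eta$, supported in $]0,t_0[$ for some $t_0$, takes $c$ to $c_0$ with $\|c_0\|_{s_0}\leq N_0^{-L}$. Put $t_{i+1}=t_i+N_i^\kappa$. Given $c_i$, let $u_i$ and $c_{i+1}$ be obtained from Proposition~\ref{prop:step} with $N_i$ and $t_i$. We claim that
\begin{equation}\label{ind}
\|c_i\|\leq N_i^{-L},\qquad\|c_i\|_{s_0}\leq N_i^{e(s_0)},
\end{equation}
so that the construction can be continued. This holds for $i=0$. If it holds for $i$, then \eqref{stepb} and \eqref{stepc} give
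\[
\|c_{i+1}\|_{s_0}\leq2C_{s_0}N_i^{s_0},\qquad\|c_{i+1}\|\leq(1+2C_{s_0})N_i^{-1}N_{i+1}^{-L}.
\]
This implies \eqref{ind} for $i+1$ if $N_0\geq1+2C_{s_0}$. By \eqref{stepa}, $\|u_i\|_{C^{s_1}}\leq C_{s_1}/N_0<\eta$ for large $N_0$.

\emph{Rapid decay.} Let $s\geq s_0$. Once $N_i\geq2C_s$, the bound \eqref{stepb} shows that an estimate $\|c_i\|_s\leq C'N_i^{e(s)}$ with $C'\geq1$ passes from $i$ to $i+1$. Hence $\|c_i\|_s=O(N_i^{e(s)})$. Since $e(s)-s\to-\infty$ as $s\to\infty$, \eqref{stepc} yields
\[
\|c_{i+1}\|\leq N_i^\kappa\|c_i\|^{6/5}+O(N_i^{-\infty}).
\]
If $\|c_i\|=O(N_i^{-L'})$ with $L'\geq L$, this improves $L'$ to $\frac{10}{11}(\frac65L'-\kappa)\geq L'+\frac{10}{11}$. Therefore $\|c_i\|=O(N_i^{-\infty})$. By \eqref{stepa}, $\|u_i\|_{C^s}=O(N_i^{-\infty})$ for every $s$. On the support of $u_i$ we have $t\leq t_{i+1}=O(N_i^\kappa)$. So the sum $u$ of the initial control and of all $u_i$ is a Schwartz function.

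The operators of the partial sums converge in norm to $U[u]$. They map $c$ to $c_i$, and $c_i\to0$. Hence $U[u]\cdot c=0$.
\end{proof}

\section{Hadamard states on curved spacetimes}

\subsection{Compact Cauchy surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Choose $r$ as in Proposition~\ref{prop:nonres}. By Lemma~\ref{lem:tame}, $U[u]\cdot0\in\fC$ for every real Schwartz function $u$. Conversely, let $c\in\fC$. By Theorem~\ref{thm:control} there is a small $u$ with $U[u]\cdot\bar c=0$. Put $\check u(t)=u(-t)$. From \eqref{dyson}, $U[\check u]$ is the inverse of the entrywise complex conjugate of $U[u]$. Hence $U[\check u]\cdot0=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
(2)$\Rightarrow$(1) follows from (H3) and (H1).

Assume (1), and choose $h=r^2h_0$ as in Proposition~\ref{prop:nonres}. Interpolate linearly, with a cutoff in $t$, between $(\ell^2,h_t,Y)$ near the slab and $(1,h,m^2)$ for $t\geq t_++\frac12$ and $t\leq t_--\frac12$. Since $\Sigma$ is compact, every metric of the form \eqref{split} is globally hyperbolic. By (H1), $\mu_\pm$ extend from the slab to pure Hadamard states on the new spacetime.

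By Lemma~\ref{lem:dict}, at time $t_++1$ the state $\mu_+$ is given by some $c\in\fC$. Take this time as the origin, and multiply the metric by $\e^{2u}$ with $u$ from Theorem~\ref{thm:control}. By Lemma~\ref{lem:out}, the out-vacuum is now $\mu_+$.

Reversal of time changes the sign of $Q$. It preserves covariances, their purity, and $\mu_0$, and it interchanges the in-vacuum and the out-vacuum. So the same argument, applied for $t<t_--1$, makes $\mu_-$ the in-vacuum. This does not affect the out-vacuum on the slab.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:feyn} and~\ref{cor:special}]
By its definition \cite[Subsect.~3.4]{DS}, the Feynman propagator on the slab determines, and is determined by, the projection onto the $(+1)$-eigenspace of $S_+(t)$ along the $(-1)$-eigenspace of $S_-(t)$. An admissible involution is determined by either of its eigenspaces. Hence Corollary~\ref{cor:feyn} follows from Theorem~\ref{thm:compact}.

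For Corollary~\ref{cor:special}, take any pure Hadamard state as both $\mu_-$ and $\mu_+$. Then $S_+(t)=S_-(t)$, and \eqref{special} holds by \cite[Subsect.~3.5]{DS}.
\end{proof}

\subsection{Local extension and purification}

We return to the static setting of Subsect.~\ref{ss:static}, without assuming non-resonance. Supports and cutoffs refer to the data $(\psi,\partial_t\psi)$, unless we say otherwise. The powers of $A$ are pseudodifferential operators, so their kernels are smooth off the diagonal.

We will also use the fact that the square root of a positive smoothing operator $P$ is smoothing. Indeed, $\|P^{1/2}w\|^2=(w|Pw)$ shows that $P^{1/2}$ maps every Sobolev space to $L^2$. Now take adjoints and interpolate.

\begin{proposition}\label{prop:purify}
Let $\cO_1\Subset\cO_2$ be open subsets of $\Sigma$ with $\overline{\cO_1}\neq\Sigma$. Let $\mu$ be a covariance on the data supported in $\cO_2$, such that $\mu-\mu_0$ is smooth there. Then some pure Hadamard state on $\RR\times\Sigma$ agrees with $\mu$ on the data supported in $\cO_1$.
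\end{proposition}

\begin{proof}
\emph{Step 1: a mixed extension.} Choose smooth $\chi_1,\chi_2\geq0$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ near $\overline{\cO_1}$ and $\supp\chi_1\subset\cO_2$. Let $X_i^0$ be the multiplication by $\chi_i$ in the variables $w_\pm$. These operators commute with the conjugation, are symmetric for both $Q$ and $\mu_0$, and their squares add up to $1$.

Let $\eta_i=1$ near $\supp\chi_i$, where $\supp\eta_1\subset\cO_2$ and $\eta_2=0$ near $\overline{\cO_1}$. Put
\[
X_1=\eta_1\bigl(1-\eta_2(1-X_1^0)\eta_2\bigr)\eta_1,\qquad X_2=\eta_2X_2^0\eta_2 .
\]
The operators $X_i$ are $Q$-symmetric and $X_i-X_i^0$ is smoothing. If $w$ is supported close to $\overline{\cO_1}$, then $X_1w=w$ and $X_2w=0$. Hence
\[
Q-Q(X_1\cdot,X_1\cdot)-Q(X_2\cdot,X_2\cdot)=\mu_0(\cdot,E\,\cdot)
\]
is a smooth form, which vanishes if either argument is supported close to $\overline{\cO_1}$. It therefore equals $\mu_0(\eta\,\cdot,E\eta\,\cdot)$ for a cutoff $\eta$ vanishing on $\cO_1$. Define
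\[
\mu'=\mu(X_1\cdot,X_1\cdot)+\mu_0(X_2\cdot,X_2\cdot)+\mu_0(\eta\,\cdot,|E|\eta\,\cdot).
\]
Conjugation changes the sign of $E$, so $\mu'$ is real. Moreover, $\mu'\geq\pm Q$, the form $\mu'-\mu_0$ is smooth, and $\mu'=\mu$ on $\cO_1$.

\emph{Step 2: a smaller pure state.} Write $Q=\mu'(\cdot,b\,\cdot)$. By Lemma~\ref{lem:dict}, $b$ is invertible. Since $b-S_0$ is smoothing, so are $b^2-1$ and $|b|-1$, where $|b|$ refers to the scalar product $\mu'$. Hence $\mu''=\mu'(\cdot,|b|\,\cdot)$ is a pure Hadamard covariance, with the involution $\operatorname{sgn}b$. As $|b|\leq1$, the form $\mu'-\mu''$ is smooth and positive. We will restore this difference on $\cO_1$ by a coupling to modes located elsewhere.

\emph{Step 3: auxiliary modes.} Take a non-zero real bump function $\vartheta$ in a chart disjoint from $\overline{\cO_1}$, and a cutoff $\chi_0$ equal to $1$ on $\cO_1$ and to $0$ near $\supp\vartheta$. Consider the data $(\vartheta\cos(k_jx^1),0)$ with $k_j=(j+j_0)^2$, $j\geq0$, normalized with respect to $\mu''$. On data $(\psi,0)$ the form $\mu''$ is given by $A$ plus a smoothing operator, so the normalizing factors are of order $k_j^{-1/2}$.

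For $i\neq j$ we have $|k_i\pm k_j|\geq i+j+2j_0$. By non-stationary phase, the off-diagonal elements of the Gram matrix $\mathsf G$ are $O((i+j+j_0)^{-\infty})$. For large $j_0$ the matrix $\mathsf G$ is thus invertible, and $\mathsf G^{-1/2}-1$ has rapidly decreasing elements. Applying $\mathsf G^{-1/2}$ we obtain real $\mu''$-orthonormal data $g_j$, supported in $\supp\vartheta$, with $Q(g_i,g_j)=0$. Each $C^s$ norm of $g_j$ grows at most polynomially in $j$. The pairing of $g_j$ with a smooth function is $O(j^{-\infty})$, uniformly on bounded subsets of $C^\infty$.

\emph{Step 4: the coupling.} The kernel of $\mu''$ is smooth off the diagonal. So the real functionals $\gamma_j(w)=\mu''(g_j,\chi_0w)$ are given by smooth functions which decrease rapidly in $C^\infty$ as $j\to\infty$. The form $\mu'-\mu''+\sum_j|\gamma_j|^2$ is real, smooth and positive. Taking its square root and expanding in the eigenbasis, we write it as $\sum_j|l_j|^2$, with real functionals $l_j$ having the same decay. Define the smoothing operator
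\[
Zw=\sum_j\bigl(l_j(\chi_0w)-\gamma_j(w)\bigr)g_j .
\]
For real $w$ supported in $\cO_1$, orthonormality gives
\[
\mu''(w+Zw)=\mu''(w)+\sum_jl_j(w)^2-\sum_j\gamma_j(w)^2=\mu'(w)=\mu(w).
\]

Let $Z^\dagger$ be the $Q$-adjoint of $Z$ and $U=\exp(Z-Z^\dagger)$. Then $U\in\cG$ and $U-1$ is smoothing. We have $Zg_j=0$, and $Z^\dagger$ annihilates all data $Q$-orthogonal to every $g_j$. These include the $g_j$ themselves and the data supported in $\cO_1$. Thus $Uw=w+Zw$ for $w$ supported in $\cO_1$, and $\mu''(U\cdot,U\cdot)$ is the required state.
\end{proof}

\subsection{Arbitrary Cauchy surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If two spacetimes and their potentials agree near an open piece of a Cauchy surface, then this piece has a common causally convex neighborhood. By (H1), their Hadamard covariances differ there by a smooth form.

Suppose that $\mu$ has the stated property. Any two points of $\Sigma$ lie in one of the sets $\cO$. By (H3) and the above remark, $\mu$ differs from a fixed Hadamard covariance on $M$ by a kernel which is smooth on $\Sigma\times\Sigma$. Hence $\mu$ is Hadamard.

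Conversely, let $\mu$ be Hadamard. Choose open sets $\cO\Subset\cO_1\Subset\cO_2\Subset\cO_3\Subset\cO_4\Subset\Sigma$ with $\overline{\cO_4}\neq\Sigma$. If $\Sigma$ is compact, let $\tilde\Sigma=\Sigma$. Otherwise let $\tilde\Sigma$ be the double of a compact connected smooth domain containing $\overline{\cO_4}$ in its interior. Extend $g$ and $Y$ from $\RR\times\cO_4$ to $\RR\times\tilde\Sigma$, keeping the form \eqref{split}. Then interpolate linearly, so that they are unchanged for $t\geq-\delta/4$, and equal to $-\dif t^2+h$ and $m^2$ for $t\leq-\delta/2$.

The speed of light in the layer $-\delta\leq t\leq0$ is bounded uniformly in $\delta\leq1$. So for small $\delta$, data supported in $\cO$ at $t=0$ are supported in $\cO_1$ at $t=-\delta$, and data supported in $\cO_2$ at $t=-\delta$ are supported in $\cO_3$ at $t=0$. Thus $\mu$ defines a covariance on the data supported in $\cO_2$ at $t=-\delta$.

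By (H1), (H2) and the remark at the beginning of the proof, $\mu$ differs on $\cO_3$ at $t=0$ from the evolved ground state by a smooth form. The evolution preserves the smoothness of kernels, so $\mu-\mu_0$ is smooth on $\cO_2$ at $t=-\delta$. Proposition~\ref{prop:purify} now gives a pure Hadamard state on $\RR\times\tilde\Sigma$ which agrees with $\mu$ on $\cO$ at $t=0$. By Theorem~\ref{thm:compact}, applied to the slab $[-1,t_1+1]\times\tilde\Sigma$, it is the in-vacuum of an asymptotically static extension.
\end{proof}

\end{document}
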